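\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Ell{{\rm Ell}}
\def\dEll{\widehat{\rm Ell}{}}
\def\O{{\mathcal O}}
\def\H{{\rm H}}
\def\HH{{\mathbb H}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathcal E}}
\def\CC{{\mathcal C}^2}
\def\Bun{{\sf Bun}}
\def\SL{{\rm SL}}
\def\U{{\rm U}}
\def\Ad{{\rm Ad}}
\def\pt{{\rm pt}}
\def\Kos{{\rm Kos}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\ft{{\mathfrak t}}
\def\fc{{\mathfrak c}}
\def\hot{\mathbin{\widehat\otimes}}

\begin{document}

\title[The de Rham model for equivariant elliptic cohomology via stalks]{The de Rham model for equivariant elliptic cohomology via its stalks}
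\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a manifold with an action of a compact Lie group, Berwick-Evans and Tripathy attach a sheaf of differential graded algebras. Its cohomology is Grojnowski's equivariant elliptic cohomology for connected groups and Devoto's for finite groups. We give a simpler proof of this theorem. The sheaf is defined in one step, without charts or maximal tori, and its stalks are found from one observation about eigenspaces. The comparisons are then checked with the ordinary de~Rham differential in place of the Cartan differential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Over the complex numbers, a class in equivariant K-theory can be described by equivariant differential forms on the fixed sets of single group elements~\cite{BG,DV}. In \emph{equivariant elliptic cohomology}, commuting pairs take the place of single elements. Grojnowski~\cite{Groj} built a theory on this pattern for connected groups, and Devoto~\cite{Devoto} did so for finite groups.

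Berwick-Evans and Tripathy found one sheaf of commutative differential graded algebras (cdgas) that refines both theories. It lives on a moduli stack $\Bun_G(\EE)$ of $G$-bundles on elliptic curves. The purpose of this paper is to simplify the proof of their result.

\begin{thm}[{\cite[Propositions~3.5 and~3.10, Theorems~4.1 and~5.1]{BET}}]\label{thm:main}
Let $G$ be a compact Lie group and $M$ a $G$-manifold.
\begin{enumerate}
\item Equivariant elliptic cocycles form a sheaf of cdgas $\dEll^\bullet_G(M)$ on $\Bun_G(\EE)$. It is natural in $(G,M)$, has Mayer--Vietoris sequences, and satisfies $\dEll^0_G(\pt)\simeq\O_{\Bun_G(\EE)}$.
\item For $G$ connected, its cohomology sheaf $\Ell_G^\bullet(M)$ pulls back to Grojnowski's sheaf for each elliptic curve.
\item For $G$ finite, the global sections of $\Ell_G^\bullet(M)$ are Devoto's equivariant elliptic cohomology over~$\C$.
\end{enumerate}
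\end{thm}

\subsection*{Motivation for the proof and earlier work}
The construction in~\cite{BET} chooses a maximal torus in the centralizer of each commuting pair, presents a neighborhood of the pair as a quotient by a Weyl group, builds an equivariant sheaf on each such chart, and descends these sheaves to the stack. Three observations give a more direct route.

The first is that nothing has to be glued. If a section is a locally compatible family of germs, the sheaf axiom is automatic. If compatibility is imposed along all commuting deformations of a pair, there are no choices, and naturality and equivariance can be read off the formulas. The description by families of germs comes from the bouquets of Block--Getzler~\cite{BG} and Duflo--Vergne~\cite{DV}. Our phrasing is closest to that of Vergne~\cite[\S2]{Vergne}, who works with tori and cohomology classes.

The second is that all the local geometry follows from one fact: for $h$ unitary and $X$ small and commuting with $h$, the eigenspaces of $he^X$ are the joint eigenspaces of $h$ and~$X$. Separating eigenvalues, and conjugating a pair one element at a time, are devices already present in~\cite[Proposition~A.5 and Lemma~A.9]{BET}. Here they give a single lemma, which does the work of Lemmas~2.13 and~3.1 and of A.5--A.10 in that paper.

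The third is that the comparison maps on stalks can be tested after discarding the contraction term of the Cartan differential. What remains is invariant theory. For polynomial coefficients this is the classical argument in~\cite[Chapter~6]{GS}; see~\cite{KV} for other coefficients. It also supplies two steps that~\cite{BET} states without proof, namely the reduction to a torus and the passage from polynomial to holomorphic coefficients (Remark~\ref{rmk:steps}).

Other models for Grojnowski's theory are due to Spong~\cite{Spong}, using double loop spaces, and to Sibilla--Tomasini~\cite{ST} and Bouaziz--Khan~\cite{BK}, using derived algebraic geometry. They are different objects from the sheaf in Theorem~\ref{thm:main}, and we do not use them.

\subsection*{Outline and overview of results}
In~\S\ref{sec:bun} we describe the commuting pairs near a given one (Lemma~\ref{lem:local}). In~\S\ref{sec:model} we define the sheaf, compute its stalks (Proposition~\ref{prop:stalk}) and prove part~(1) of Theorem~\ref{thm:main}. Parts~(2) and~(3) are stated precisely and proved in~\S\ref{sec:Groj} and~\S\ref{sec:Dev}. Three short lemmas on power series are in~\S\ref{sec:germs}. The final subsection,~\S\ref{sec:infinite}, is needed only when a fixed set has infinite-dimensional cohomology, so never for compact~$M$. No result of~\cite{BET} is used, and we do not revisit its applications to Thom classes and orientations.

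\subsection*{Notation and conventions}
As in~\cite{BET}, every $G$-manifold is assumed to embed equivariantly in a finite-dimensional representation. Coefficients are complex, $G_0$ is the identity component of~$G$, and superscripts denote fixed points. We write $G_0^h$ for $(G_0)^h$, which may be disconnected. Growth at the cusps of the upper half plane $\HH$ matters only in~\S\ref{sec:Dev} and is discussed there.

For a finite-dimensional complex vector space $E$ and a Fr\'echet space $V$, let $\O_0(E;V)$ be the space of germs at $0$ of holomorphic maps $E\to V$. By de~Rham's theorem the exact forms on a manifold $F$ are closed in $\Omega(F)$, so $\H(F)$ is a Fr\'echet space.

We use the conjugacy of maximal tori, the polynomial Cartan model for Borel equivariant cohomology~\cite{GS}, and the flatness of convergent power series over polynomials~\cite{Serre}. We also use two theorems of Chevalley~\cite[V~\S5 and VIII~\S8]{Bourbaki}. For a compact connected group $K$ with maximal torus $T$ and Weyl group $W$, they say that restriction $\C[\fk_\C]^K\to\C[\ft_\C]^W$ is bijective, and that $\C[\ft_\C]$ is a free graded $\C[\ft_\C]^W$-module of rank~$|W|$.

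\section{Commuting pairs and $G$-bundles}\label{sec:bun}

\subsection{Deformations of a commuting pair}
Let $\CC(G)\subset G\times G$ be the space of commuting pairs. For $h=(h_1,h_2)\in\CC(G)$ put
$$
\fc_h=\{X=(X_1,X_2)\in\fg^h\times\fg^h\mid [X_1,X_2]=0\},\qquad he^X=(h_1e^{X_1},h_2e^{X_2})\in\CC(G).
$$
Fix a faithful unitary representation $R$ of $G$ containing $M$. Let $|X|$ be the larger of the operator norms of $X_1$ and $X_2$ on~$R$.

\begin{lem}\label{lem:local}
For each $h\in\CC(G)$ there is a $\delta>0$ with the following properties.
\begin{enumerate}
\item For $X\in\fc_h$ with $|X|<\delta$, the set $M^{he^X}$ is the common zero set in $M^h$ of the vector fields of $X_1$ and~$X_2$.
\item For $g\in G$ and $X,Y\in\fc_h$ with $|X|,|Y|<\delta$, we have $g(he^X)g^{-1}=he^Y$ if and only if $g\in G^h$ and $\Ad_gX=Y$.
\item Every $k\in\CC(G)$ near $h$ has the form $g(he^X)g^{-1}$ with $g\in G_0$ and $X\in\fc_h$. One can take $(g,X)$ to be continuous in $k$, smooth in smooth families, and equal to $(e,0)$ at $k=h$.
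\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma\subset\U(1)$ consist of $1$ and the eigenvalues of $h_1$ and $h_2$. Choose $\delta$ so that $(\lambda,x)\mapsto\lambda e^{ix}$ is injective on $\Sigma\times(-\delta,\delta)$. Suppose that $X_j\in\fg^{h_j}$ has norm less than~$\delta$. Diagonalizing $h_j$ and $X_j$ together shows that the $\lambda e^{ix}$-eigenspace of $h_je^{X_j}$ is the subspace where $h_j=\lambda$ and $X_j=ix$. The eigenvalue $1$ gives~(1). If $Y_j$ is a second such element and $L\in{\rm End}(R)$, then
\begin{equation}\label{eq:key}
L\,h_je^{X_j}=h_je^{Y_j}L\quad\Longrightarrow\quad Lh_j=h_jL\ \text{ and }\ LX_j=Y_jL,
\end{equation}
because $L$ maps each eigenspace of $h_je^{X_j}$ into the corresponding one of~$h_je^{Y_j}$. This gives~(2).

For~(3), let $a$ be an element of any compact Lie group $K$. The map $K_0\times\fk^a\to K$, $(g,Y)\mapsto gae^Yg^{-1}$, has derivative $(\xi,Y)\mapsto(\Ad_a^{-1}-1)\xi+Y$ at $(e,0)$. This is onto since $\Ad_a$ is orthogonal, so the map has a smooth local section through $(e,0)$. Use the section for $(K,a)=(G,h_1)$ to conjugate $k$ so that $k_1=h_1e^{X_1}$ with $X_1\in\fg^{h_1}$. By~\eqref{eq:key} with $L=k_2$, we now have $k_2\in G^{h_1}$, and $k_2$ is still near~$h_2$. Use the section for $(G^{h_1},h_2)$ to arrange that $k_2=h_2e^{X_2}$ with $X_2\in\fg^h$. The conjugated $X_1$ still lies in $\fg^{h_1}$, and it commutes with $k_2$ by~\eqref{eq:key}. Applying~\eqref{eq:key} with $j=2$ and $L=X_1$ shows that it commutes with $h_2$ and~$X_2$.
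\end{proof}

For $|X|<\delta$, part~(2) identifies $\fg^{he^X}$ with the centralizer of $X$ in $\fg^h$. Hence
\begin{equation}\label{eq:add}
X+Y\in\fc_h\quad\text{and}\quad(he^X)e^Y=he^{X+Y}\qquad\text{for }Y\in\fc_{he^X}.
\end{equation}
For $\epsilon\le\delta$, let $U_h^\epsilon$ be the set of $G_0$-conjugates of the pairs $he^X$ with $X\in\fc_h$ and $|X|<\epsilon$. It is open, by~\eqref{eq:add} and part~(3) applied at~$he^X$.

\subsection{Sheaves on $\Bun_G(\EE)$}
The group $G$ acts on $\HH\times\CC(G)$ by conjugation, and $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\Z)$ acts by
$$
\gamma(\tau,h)=\Big(\frac{a\tau+b}{c\tau+d},\,(h_1^ah_2^b,\,h_1^ch_2^d)\Big).
$$
With $\gamma X=(aX_1+bX_2,cX_1+dX_2)$ we have $\gamma(he^X)=(\gamma h)e^{\gamma X}$ and
\begin{equation}\label{eq:modular}
(\gamma X)_1-(\gamma\tau)(\gamma X)_2=\frac{X_1-\tau X_2}{c\tau+d}.
\end{equation}
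(The action on pairs printed in~\cite[\S2.2]{BET} is ours for $\gamma^{-1}$. Our choice is the one that gives~\eqref{eq:modular}.)

The stack $\Bun_G(\EE)$ is the quotient of $\HH\times\CC(G)/G_0$ by $\pi_0(G)\times\SL_2(\Z)$. A \emph{sheaf on $\Bun_G(\EE)$} is a $\pi_0(G)\times\SL_2(\Z)$-equivariant sheaf on the topological space $\HH\times\CC(G)/G_0$. We view the open sets of this space as $G_0$-invariant open sets $U\subset\HH\times\CC(G)$.

A section of $\O_{\Bun_G(\EE)}$ over $U$ is a $G_0$-invariant function $f$, smooth along smooth families, with the following property. For each $(\tau,h)\in U$ and each maximal abelian subalgebra $\ft\subset\fg^h$, the function $f(\sigma,he^X)$ of $(\sigma,X)\in\HH\times\ft^2$ is holomorphic in $(\sigma,X_1-\sigma X_2)$ near~$(\tau,0)$.

\begin{rmk}
In~\cite{BET} the quotient by $G_0$ is formed in sheaves on manifolds. Its open subsheaves correspond to the invariant subsets of $\HH\times\CC(G)$ whose preimage under every smooth family is open. Each $X\in\fc_h$ is $G_0^h$-conjugate into $\ft^2$. So by Lemma~\ref{lem:local}(3), testing on the families $(\sigma,g,X)\mapsto(\sigma,g(he^X)g^{-1})$ with $X\in\ft^2$ shows that these subsets are exactly the open ones. The two notions of sheaf therefore agree.
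\end{rmk}

\section{The cocycle model}\label{sec:model}

\subsection{The sheaf of elliptic cocycles}
Let $\beta$ have degree $-2$. For $p=(\tau,h)\in\HH\times\CC(G)$, let $A_p(M)$ be the cdga of germs at $(\tau,0)$ of $G_0^h$-equivariant holomorphic maps
$$
\alpha\colon\HH\times\fg^h_\C\to\Omega(M^h)[\beta^{\pm1}],\qquad (Q\alpha)(\sigma,Z)=(d-\beta^{-1}\iota_Z)\,\alpha(\sigma,Z).
$$
The grading comes from the target, which is a Fr\'echet space in each degree. An element $g\in G$ induces an isomorphism $g^*\colon A_{(\tau,ghg^{-1})}(M)\to A_{(\tau,h)}(M)$, by precomposing with $\Ad_g$ and pulling back forms.

Represent $\alpha$ on the product of a disc $U_0$ about $\tau$ and an invariant ball. For small $X\in\fc_h$, its \emph{translate}
\begin{equation}\label{eq:translate}
\alpha^X(\sigma,Z)=\alpha(\sigma,Z+X_1-\sigma X_2)\big|_{M^{he^X}},\qquad Z\in\fg_\C^{he^X},
\end{equation}
is defined near $U_0\times\{0\}$. It is $G_0^{he^X}$-equivariant by Lemma~\ref{lem:local}(2). Translation preserves products, and it commutes with $Q$ by Lemma~\ref{lem:local}(1). By~\eqref{eq:add} we have $(\alpha^X)^Y=\alpha^{X+Y}$ for small~$Y$.

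\begin{defn}\label{defn:model}
For a $G_0$-invariant open set $U\subset\HH\times\CC(G)$, let $\dEll_G^\bullet(M)(U)$ be the cdga of families $(\alpha_p\in A_p(M))_{p\in U}$ satisfying two conditions at each $p=(\tau,h)\in U$.
\begin{enumerate}
\item \emph{Invariance}: $\alpha_{(\tau,h)}=g^*\alpha_{(\tau,ghg^{-1})}$ for all $g\in G_0$.
\item \emph{Analyticity}: if $\alpha$ represents $\alpha_p$, then $\alpha_{(\tau',he^X)}$ is the germ of $\alpha^X$ at $(\tau',0)$ for all $(\tau',X)\in\HH\times\fc_h$ sufficiently near~$(\tau,0)$.
\end{enumerate}
Both conditions are local, so this is a sheaf on $\HH\times\CC(G)/G_0$. Its cohomology sheaf is~$\Ell^\bullet_G(M)$.
\end{defn}

\begin{rmk}
These are the conditions of~\cite[Definition~3.3]{BET}, imposed locally. There analyticity is written only for $X\in\ft^2$ and $Z\in\ft_\C$, with $\ft\subset\fg^h$ maximal abelian. This makes no difference. By invariance we may conjugate any $X\in\fc_h$ into $\ft^2$. Every element of $\fg^{he^X}$ is then $G_0^{he^X}$-conjugate into $\ft$, so an equivariant holomorphic germ is determined by its restriction to~$\ft_\C$.
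\end{rmk}

\subsection{Stalks and formal properties}

\begin{prop}\label{prop:stalk}
The map $(\alpha_q)_q\mapsto\alpha_p$ is an isomorphism from the stalk of $\dEll^\bullet_G(M)$ at $[p]$ to~$A_p(M)$.
\end{prop}

\begin{proof}
Let $p=(\tau,h)$ and $\alpha\in A_p(M)$. For small $U_0$ and $\epsilon$, a section with $\alpha_p=\alpha$ must be given on the open set $U_0\times U_h^\epsilon$ by
$$
\alpha_{(\tau',\,g^{-1}(he^X)g)}=g^*\alpha^X\qquad(g\in G_0,\ |X|<\epsilon).
$$
This proves injectivity. For surjectivity, take the formula as a definition. Two presentations of the same pair differ by some $u\in G_0$ with $u(he^X)u^{-1}=he^Y$. Lemma~\ref{lem:local}(2) gives $u\in G_0^h$ and $\Ad_uX=Y$, so $u^*\alpha^Y=\alpha^X$ by the equivariance of~$\alpha$. Thus the family is well defined and invariant. It is analytic because $(\alpha^X)^Y=\alpha^{X+Y}$ and translation commutes with conjugation.
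\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A homomorphism $\phi\colon G\to G'$ and a $\phi$-equivariant map $M\to M'$ give pullbacks $A_{(\tau,\phi(h))}(M')\to A_{(\tau,h)}(M)$. These commute with conjugation and with~\eqref{eq:translate}, which proves naturality. For the same reason the maps $g^*$ give an action of $G$ on the sheaf. It factors through $\pi_0(G)$ by invariance.

For $\gamma\in\SL_2(\Z)$ we have $M^{\gamma h}=M^h$ and $G_0^{\gamma h}=G_0^h$. Define $\gamma^*\colon A_{\gamma p}(M)\to A_p(M)$ by the substitution
$$
(\sigma,Z,\beta)\mapsto\Big(\gamma\sigma,\ \frac{Z}{c\sigma+d},\ \frac{\beta}{c\sigma+d}\Big).
$$
This is an action and commutes with that of $G$. It preserves $\beta^{-1}\iota_Z$, and so commutes with~$Q$. By~\eqref{eq:modular} we have $\gamma^*(\alpha^{\gamma X})=(\gamma^*\alpha)^X$. Hence $\dEll^\bullet_G(M)$ is a sheaf of cdgas on~$\Bun_G(\EE)$.

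For an invariant open cover $M=M_1\cup M_2$, an invariant partition of unity shows that
$$
0\to A_p(M)\to A_p(M_1)\oplus A_p(M_2)\to A_p(M_1\cap M_2)\to0
$$
is exact. By Proposition~\ref{prop:stalk}, so is the corresponding sequence of sheaves.

Finally, send a section of $\dEll_G^0(\pt)$ to the function $f(\tau,h)=\alpha_{(\tau,h)}(\tau,0)$. Near $p$ we have $f(\sigma,g(he^X)g^{-1})=\alpha_p(\sigma,X_1-\sigma X_2)$, so $f$ is a section of $\O_{\Bun_G(\EE)}$ by Lemma~\ref{lem:local}(3). Let $T$ be a maximal torus of $G_0^h$ and $W^h=N_{G_0^h}(T)/T$. Restricting functions to $X\in\ft^2$ gives the second map in
\begin{equation}\label{eq:O}
A_p^0(\pt)\to\O_{\Bun_G(\EE),[p]}\to\big(\O_{\HH\times\ft_\C,(\tau,0)}\big)^{W^h}.
\end{equation}
That map is injective by Lemma~\ref{lem:local}(3). The composite is bijective by Lemma~\ref{lem:Chev}, applied with $V=\O(U_0)$ for discs $U_0$ about~$\tau$. So both maps are bijective.
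\end{proof}

\section{The comparison with Grojnowski's theory}\label{sec:Groj}

In this section $G$ is connected, with maximal torus $T$ and Weyl group $W$. Fix $\tau\in\HH$, and give $T\times T$ the complex structure in which $he^X\mapsto X_1-\tau X_2\in\ft_\C$ is a local coordinate at~$h$. Let $j\colon(T\times T)/W\to\Bun_G(\EE)$ send $[h]$ to~$[\tau,h]$.

\begin{thm}\label{thm:Groj}
There is an isomorphism of sheaves of $\O$-algebras, natural in $M$, from the $2$-periodic form of Grojnowski's sheaf $\Ell_G^{\rm Groj}(M)$ to the $\O$-module pullback $j^*\Ell_G^\bullet(M)$.
\end{thm}

\subsection{A review of Grojnowski's sheaf}
We need only the stalks and local sections of this $\Z/2$-graded sheaf; see~\cite{Groj}, \cite{Rosu} and~\cite[\S4.1]{BET} for its construction. Write $S=\C[\ft_\C]$ and $\O_0=\O_0(\ft_\C;\C)$. For $h\in T\times T$, the group $W^h=N_{G^h}(T)/T$ is the stabilizer of $h$ in $W$. The local ring of $(T\times T)/W$ at $[h]$ is $\O_0^{W^h}$, and
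\begin{equation}\label{eq:Gstalk}
\Ell_G^{\rm Groj}(M)_{[h]}=\H_{G^h}(M^h)\otimes_{S^{W^h}}\O_0^{W^h}.
\end{equation}
The action of $N_G(T)$ identifies these descriptions for the different representatives of $[h]$. The transition maps are restriction and translation. Explicitly, let $a$ be a polynomial Cartan cocycle, and let $X\in\ft^2$ be small. The local section determined by $[a]\otimes f$ has germ
\begin{equation}\label{eq:Gglue}
\big[a(\,\cdot+z)|_{M^{he^X}}\big]\otimes f(\,\cdot+z),\qquad z=X_1-\tau X_2,
\end{equation}
at $[he^X]$. If $\H(M^h)$ is infinite-dimensional, the tensor product is completed, in keeping with the conventions of~\cite{BET}. This is spelled out in~\S\ref{sec:infinite}.

\subsection{Cartan complexes with holomorphic coefficients}

\begin{lem}\label{lem:filter}
Consider complexes $(\bigoplus_{i=0}^mC^i[\beta^{\pm1}],\,d-\beta^{-1}\iota)$, where $C^i$ has degree $i$, $d(C^i)\subset C^{i+1}$ and $\iota(C^i)\subset C^{i-1}$. Suppose that a $\beta$-linear chain map between two such complexes preserves the index $i$ and is an isomorphism on $d$-cohomology. Then it is a quasi-isomorphism.
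\end{lem}

\begin{proof}
The filtration by powers of $\beta^{-1}$ is finite in each total degree, and the differential on the associated graded is~$d$.
\end{proof}

Let $K<G$ be a closed subgroup containing $T$, let $W'=N_K(T)/T$, and let $F$ be a $K$-manifold. Put
$$
A_K(F)=\big(\O_0(\fk_\C;\Omega(F))^K[\beta^{\pm1}],\,Q\big).
$$
Its cohomology is $2$-periodic. Let $\H^{\rm hol}_K(F)$ be the $\Z/2$-graded algebra obtained from it by setting $\beta=1$. By Lemma~\ref{lem:Chev}, each $f\in\O_0^{W'}$ extends uniquely to a $K$-invariant germ $\tilde f$ on~$\fk_\C$.

\begin{prop}\label{prop:base}
The map $\Phi_K\colon\H_K(F)\otimes_{S^{W'}}\O_0^{W'}\to\H_K^{\rm hol}(F)$ given by $[a]\otimes f\mapsto[\tilde fa]$ is an isomorphism.
\end{prop}

\begin{proof}
Restriction to $T$ gives a commutative square
$$
\begin{CD}
\H_K(F)\otimes_{S^{W'}}\O_0^{W'} @>{\Phi_K}>> \H_K^{\rm hol}(F)\\
@VVV @VVV\\
(\H_T(F)\otimes_S\O_0)^{W'} @>{\Phi_T}>> \H_T^{\rm hol}(F)^{W'}.
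\end{CD}
$$
We show that the other three arrows are isomorphisms.

The right arrow is induced by $A_K(F)\to A_T(F)^{W'}$. By Lemma~\ref{lem:exact}, its effect on $d$-cohomology is the restriction
$$
\O_0(\fk_\C;\H(F))^K\to\O_0(\ft_\C;\H(F))^{W'}.
$$
Since $K_0$ acts trivially on $\H(F)$, this is bijective by Lemma~\ref{lem:Chev}. Now apply Lemma~\ref{lem:filter}. The same argument with polynomials in place of germs gives $\H_K(F)=\H_T(F)^{W'}$.

Assume now that $\H(F)$ is finite-dimensional; the other case is finished in~\S\ref{sec:infinite}. Lemma~\ref{lem:free} gives $\H_T(F)\otimes_S\O_0=\H_T(F)\otimes_{S^{W'}}\O_0^{W'}$. Taking $W'$-invariants shows that the left arrow is an isomorphism.

For the bottom arrow, consider the inclusion
$$
\O_0\otimes_S\big(S\otimes\Omega(F)^T\big)=\O_0\otimes\Omega(F)^T\hookrightarrow\O_0(\ft_\C;\Omega(F)^T).
$$
By flatness the Cartan cohomology of the source is $\H_T(F)\otimes_S\O_0$, and the induced map is~$\Phi_T$. On $d$-cohomology the inclusion is $\O_0\otimes\H(F)\to\O_0(\ft_\C;\H(F))$, which is bijective. Apply Lemma~\ref{lem:filter} again.
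\end{proof}

\begin{rmk}\label{rmk:steps}
In~\cite{BET}, $\Phi_T$ is asserted to be an isomorphism, and $A_K(F)\to A_T(F)^{W'}$ is treated as an isomorphism of cdgas. In general the latter is only a quasi-isomorphism. For example, let $K={\rm SU}(2)$ act on itself by translation. A nonconstant $N_K(T)$-invariant function is not in the image, because the value at $Z=0$ of an element of $A_K(F)$ is $K$-invariant.
\end{rmk}

\subsection{The comparison map}

\begin{proof}[Proof of Theorem~\ref{thm:Groj}]
Let $h\in T\times T$ and $p=(\tau,h)$. By~\eqref{eq:O}, the local ring at $[h]$ is the quotient of the local ring at $[p]$ by $\sigma-\tau$. So by Proposition~\ref{prop:stalk}, the stalk of $j^*\Ell_G^\bullet(M)$ at $[h]$ is $\H(A_p(M))/(\sigma-\tau)$. There is a splitting of complexes
$$
A_p(M)=A_{G^h}(M^h)\oplus(\sigma-\tau)A_p(M),
$$
whose first summand consists of the germs independent of $\sigma$. Since multiplication by $\sigma-\tau$ is injective, the stalk is $\H(A_{G^h}(M^h))$, by evaluation at $\sigma=\tau$. Proposition~\ref{prop:base} identifies this with the $2$-periodic form of~\eqref{eq:Gstalk}. These identifications are maps of algebras over the local rings, natural in $M$ and compatible with~$N_G(T)$.

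It remains to see that they take local sections to local sections. Given $[a]\otimes f$, insert powers of $\beta$ in $\tilde fa$ to obtain a cocycle $\alpha\in A_p(M)$ of the desired degree. The section of $j^*\Ell_G^\bullet(M)$ determined by $\alpha$ has germ
$$
\big[\alpha^X|_{\sigma=\tau}\big]=\big[\tilde f(\,\cdot+z)\,a(\,\cdot+z)|_{M^{he^X}}\big]
$$
at $[he^X]$. On $\fg_\C^{he^X}$, the germ $\tilde f(\,\cdot+z)$ is the invariant extension of $f(\,\cdot+z)$. So this class is the image of~\eqref{eq:Gglue}.
\end{proof}

\section{The comparison with Devoto's theory}\label{sec:Dev}

\begin{thm}\label{thm:Dev}
For $G$ finite, there is a natural isomorphism of graded algebras
$$\Gamma(\Bun_G(\EE),\Ell_G^\bullet(M))\simeq\Ell_G^{{\rm Dev},\bullet}(M).$$
\end{thm}

\subsection{A review of Devoto's groups}
We use the complex form of the theory in~\cite[Definition~5.2]{BET}. An element of $\Ell_G^{{\rm Dev},k}(M)$ is a $G$-invariant family of holomorphic maps $f_{h,i}\colon\HH\to\H^i(M^h)$, indexed by $h\in\CC(G)$ and $i\equiv k\bmod 2$, such that
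\begin{equation}\label{eq:weight}
f_{\gamma h,i}(\gamma\tau)=(c\tau+d)^{(i-k)/2}f_{h,i}(\tau)\qquad(\gamma\in\SL_2(\Z)).
\end{equation}
In~\cite{BET}, both sides of Theorem~\ref{thm:Dev} are also required to be meromorphic at the cusps. To make this part of the sheaf, adjoin the cusps to~$\HH$. A germ at $\infty$ is then a convergent Laurent series in $t=e^{2\pi i\tau/|G|}$ with a pole of finite order, and germs at the other cusps are the $\SL_2(\Z)$-transforms of these. The theorem holds with or without this requirement.

\subsection{The comparison map}

\begin{proof}[Proof of Theorem~\ref{thm:Dev}]
Here $G_0$ is trivial and $\CC(G)$ is finite. On $\HH\times\{h\}$, Definition~\ref{defn:model} gives the sheaf of holomorphic maps to $\Omega(M^h)[\beta^{\pm1}]$, with differential~$d$. Passing to de~Rham classes maps its cohomology sheaf to the sheaf of holomorphic maps to $\H(M^h)[\beta^{\pm1}]$. This is an isomorphism on stalks by Lemma~\ref{lem:exact}. The same lemma applies at a cusp, in the variable $t$, after multiplying by a power of~$t$.

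A section of $\Ell_G^k(M)$ over $\HH\times\CC(G)$ is therefore a family $\sum_if_{h,i}\beta^{(i-k)/2}$. The global sections on the stack are the families invariant under $G\times\SL_2(\Z)$. Since $\gamma$ sends $\beta$ to $\beta/(c\tau+d)$, invariance under $\SL_2(\Z)$ is~\eqref{eq:weight}.
\end{proof}

\appendix

\section{Background on power series}

\subsection{Germs and invariants}\label{sec:germs}

\begin{lem}\label{lem:exact}
Let a compact Lie group $K$ act linearly on $E$. Then $V\mapsto\O_0(E;V)^K$ preserves short exact sequences of Fr\'echet $K$-modules. In particular, it commutes with the cohomology of complexes whose coboundaries are closed.
\end{lem}

\begin{proof}
A germ is a series $\sum v_Iz^I$ such that $r^{|I|}v_I\to0$ for some $r>0$. By the open mapping theorem, the first map of a short exact sequence is a closed embedding and the second is open. Null sequences lift along an open surjection of metrizable spaces. So $\O_0(E;-)$ is exact, and averaging over $K$ finishes the proof.
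\end{proof}

The next two lemmas extend Chevalley's theorems to convergent series. Such extensions are well known; compare~\cite{Luna} and~\cite[Proposition~A.3]{BET}. The integral in the first proof is a standard way to bound the complexification of a polynomial~\cite{MST}.

\begin{lem}\label{lem:Chev}
Let $K$ be a compact Lie group with maximal torus $T$, and let $W_K=N_K(T)/T$. For a Fr\'echet $\pi_0(K)$-module $V$, restriction $\O_0(\fk_\C;V)^K\to\O_0(\ft_\C;V)^{W_K}$ is bijective.
\end{lem}

\begin{proof}
Since $W_K/W_{K_0}=\pi_0(K)$, it suffices to treat $K_0$ and then take invariants. So let $K$ be connected. Given a $W_K$-invariant germ $f=\sum f_n$, each homogeneous term has a unique invariant polynomial extension $\tilde f_n$. We need only show that $\sum\tilde f_n$ converges. For $X,Y\in\fk$, comparing coefficients of $e^{-in\theta}$ gives
$$
\tilde f_n(X+iY)=\frac{2^n}{2\pi}\int_0^{2\pi}\tilde f_n(X\cos\theta+Y\sin\theta)\,e^{in\theta}\,d\theta.
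$$
Use the Hermitian norm of an invariant inner product on $\fk$. The element $X\cos\theta+Y\sin\theta$ is conjugate to an element of $\ft$ of norm at most $|X+iY|$. Suppose $f$ is holomorphic near the closed ball of radius~$\rho$. For each continuous seminorm on $V$, Cauchy's estimate then gives
$$
\|\tilde f_n(Z)\|\le(2|Z|/\rho)^n\sup_{|z|\le\rho}\|f(z)\|.
$$
So the series converges for $|Z|<\rho/2$.
\end{proof}

\begin{lem}\label{lem:free}
In the notation of~\S\ref{sec:Groj}, let $W'$ be a subgroup of $W$, and let $V$ be a Fr\'echet space with trivial action. Then multiplication $S\otimes_{S^{W'}}\O_0(\ft_\C;V)^{W'}\to\O_0(\ft_\C;V)$ is bijective.
\end{lem}

\begin{proof}
First take $W'=W$, and let $e_1,\dots,e_{|W|}$ be a homogeneous basis of $S$ over $S^W$. A germ $f$ is uniquely $\sum e_if_i$ with $W$-invariant formal series $f_i$, and we must show that these converge. Apply Cramer's rule to the equations $f(wZ)=\sum_ie_i(wZ)f_i(Z)$. It shows that $Df_i$ converges, where $D=\det(e_i(wZ))_{w,i}$. If $Z$ has a free orbit, the $e_i$ span the functions on that orbit, so $D(Z)\ne0$. Thus the zeros of $D$ lie in finitely many proper linear subspaces, and $D$ is a constant times a product of linear forms. Division by a linear form preserves convergence, since in suitable coordinates it shifts the coefficients.

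For general $W'$, taking invariants in this case gives $\O_0(\ft_\C;V)^{W'}=S^{W'}\otimes_{S^W}\O_0(\ft_\C;V)^W$. Now apply $S\otimes_{S^{W'}}-$.
\end{proof}

\subsection{Fixed sets with infinite-dimensional cohomology}\label{sec:infinite}

Some completion is necessary in Proposition~\ref{prop:base}. If $\U(1)$ acts trivially on $F=\{0,1,2,\dots\}$, the cocycle $(z^m)_{m\in F}$ does not come from the algebraic tensor product.

Let $L=\bigoplus_{n\ge0}L^n$ be a graded $S^{W'}$-module with each $L^n$ a Fr\'echet space and with continuous action maps. Put $\O_0(L)=\bigoplus_n\O_0(\ft_\C;L^n)$. This is the germ form of the completed projective tensor product, taken degree by degree. Let $I(L)\subset\O_0(L)$ consist of the germs with $f(wZ)=f(Z)$ for $w\in W'$. A polynomial $s$ acts through the module $L$, written $s(u)$, and by multiplication of germs, written~$s(z)$. The completed tensor product is
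$$
L\hot_{S^{W'}}\O_0^{W'}=I(L)\Big/\sum_{s\in S^{W'}}\big(s(u)-s(z)\big)I(L).
$$
It is the algebraic one when each $L^n$ is finite-dimensional.

This applies to $L=\H_K(F)$. Indeed, periods over cycles in finite-dimensional approximations of the Borel construction are continuous on Cartan cocycles, and the coboundaries are their common kernel. So $\H_K^n(F)$ is a Fr\'echet space. By the open mapping theorem it is the dual of homology, with the product topology. Restriction and Gysin maps are transposes of maps in homology, and so are continuous.

To define $\Phi_K$ on an element of $I(\H_K(F))$, lift it to an invariant germ $f$ with values in Cartan cocycles (Lemma~\ref{lem:exact}). Extend this to $\tilde f$ on $\fk_\C$ (Lemma~\ref{lem:Chev}), and take the class of $Z\mapsto\tilde f(Z)(Z)$. The class is independent of the lift by Lemma~\ref{lem:exact}. Rule~\eqref{eq:Gglue} translates both variables, so the proof of Theorem~\ref{thm:Groj} is unchanged.

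The filtration of $\H_T(F)$ used below goes back to Duflot~\cite{Duflot}; see also~\cite{AFP}. The argument with the Euler class is that of~\cite[\S13]{AB}.

\begin{proof}[End of the proof of Proposition~\ref{prop:base}]
The right arrow of the square was treated for all $F$. For the left arrow put $L=\H_T(F)$. Lemma~\ref{lem:free} gives $\O_0(L)=S\otimes_{S^{W'}}I(L)$, where $S$ acts through $z$. Imposing $u=z$ gives $L\hot_S\O_0=L\hot_{S^{W'}}\O_0^{W'}$. Now take $W'$-invariants as before.

For the bottom arrow we need a substitute for flatness. Choose linear coordinates on~$\ft$. For a graded Fr\'echet $S$-module $L$, let $\Kos(L)$ be the Koszul complex of $u_1-z_1,\dots,u_r-z_r$ on $\O_0(L)$. Its zeroth homology is $L\hot_S\O_0$. Call $L$ \emph{good} if its higher homology vanishes. This does not depend on the coordinates, and extensions of good modules are good by Lemma~\ref{lem:exact}.

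If $V$ is a Fr\'echet space in a single degree, then $V\otimes S/(u_{k+1},\dots,u_r)$ is good. Indeed, $u_1-z_1,\dots,u_k-z_k$ is a regular sequence on $\O_0(V)[u_1,\dots,u_k]$ with quotient $\O_0(V)$, and $z_{k+1},\dots,z_r$ is a regular sequence on this quotient.

We claim that $\H_T(F)$ is good. Since $F$ embeds in a representation, only finitely many tori occur as identity components of stabilizers. We induct on their number, starting from $F=\emptyset$. Let $T_1$ be a maximal one, and write $T=T_1\times T_2$ and $F_1=F^{T_1}$. Then
$$
\H_T(F_1)=\H_{T_1}(\pt)\otimes\H_{T_2}(F_1).
$$
The second factor is bounded in degree, because $T_2$ acts on $F_1$ with finite stabilizers. Filtering by its degree gives quotients of the form just considered, so $\H_T(F_1)$ is good.

A generic element of $\ft_1$ gives the normal bundle of $F_1$ an invariant complex structure. Split $F_1$ into finitely many open and closed pieces according to the $T_1$-weights of this bundle. On each piece the Euler class is a product of nonzero weights, plus terms of positive degree in the second factor. Multiplication by it is therefore injective, and hence so is the Gysin map. Up to a degree shift on each piece, we obtain an exact sequence
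$$
0\to\H_T(F_1)\to\H_T(F)\to\H_T(F\setminus F_1)\to0.
$$
The last term is good by induction, which proves the claim.

Finally, the polynomial Cartan complex $P=S\otimes\Omega(F)^T$ is good as a module. So
$$
0\to\Kos_r(P)\to\dots\to\Kos_0(P)\xrightarrow{u=z}\O_0(\ft_\C;\Omega(F)^T)\to0
$$
is an exact sequence of $\Z/2$-graded complexes for the Cartan differential. By Lemma~\ref{lem:exact}, the Cartan cohomology of $\Kos_i(P)$ is $\Kos_i(\H_T(F))$. The spectral sequence of this resolution has finitely many columns, and by the claim its second page lies in the column $i=0$. Its edge map $\Phi_T\colon\H_T(F)\hot_S\O_0\to\H_T^{\rm hol}(F)$ is thus an isomorphism.
\end{proof}

\end{document}
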